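\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\pt}{\partial}
\newcommand{\half}{\tfrac12}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\quad$\Box$\par\medskip}

\title{\bf Linear factors for the cubically superintegrable\\ metrics on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Valent, Duval and Shevchishin on the metrics of $\Sph^2$ with a linear and a cubic integral. The cubic integral splits into three factors linear in the momenta, and both the existence of the metrics and their classification are read off from these factors. One bound in the original statement has to be corrected: the sharp condition is $l>-m$, not $l>-1$.
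\end{abstract}

\section{Introduction}

A geodesic flow on a surface, with Hamiltonian $H$, is superintegrable if it has two further integrals which, together with $H$, are functionally independent. We consider the case where one of them, $L$, is linear in the momenta and the other is a homogeneous cubic.

Matveev and Shevchishin \cite{ms} reduced the local problem to three non-linear differential equations and found the first examples of non-constant curvature on $\Sph^2$. Valent, Duval and Shevchishin \cite{vds} integrated these equations and, by a long discussion of the roots of three polynomials, selected the solutions which live on $\Sph^2$. Valent \cite{va1} showed that these are Zoll metrics, and in \cite{va2} he constructed examples in every odd degree. Recently Dullin, Matveev, Palshin and Scapucci \cite{dmps} gave a second classification in the cubic case. They start from the normal form of Zoll metrics of revolution and eliminate the coefficients of the integral, which leads to the study of an algebraic curve of bidegree $(8,24)$.

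Our purpose is to prove the main results of \cite{vds} directly. We need neither the local classification nor the theory of Zoll metrics, and we perform no elimination and no expansion of the integrals at the poles.

Let us recall the systems in question. For real numbers $v_0<v_1<v_2$ put
\begin{equation}\label{DPQ}
\begin{gathered}
D=-(v-v_0)(v-v_1)(v-v_2),\qquad f=\sqrt D,\\
P=8vD+D'^2,\qquad Q=2DD''-D'^2,\qquad \rho=\frac QP,
\end{gathered}
\end{equation}
where a prime always denotes $d/dv$. On the cylinder $v\in(v_1,v_2)$, $\phi\in\R/2\pi\mathbb Z$, the metric and the Hamiltonian are
\begin{equation}\label{G}
G=\rho^2\,\frac{dv^2}{D}+\frac{4D}{P}\,d\phi^2,\qquad
H=\frac12\Big(\Pi^2+\frac{P}{4D}\,L^2\Big),\qquad \Pi=\frac f\rho\,P_v,\quad L=P_\phi,
\end{equation}
and the cubic observables are
\begin{equation}\label{S}
\begin{gathered}
S_1=\cos\phi\,{\cal A}+\sin\phi\,{\cal B},\qquad S_2=-\sin\phi\,{\cal A}+\cos\phi\,{\cal B},\\
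{\cal A}=\Pi^3-ff''\,\Pi L^2,\qquad {\cal B}=f'\,\Pi^2L-f(1+f'f'')\,L^3.
\end{gathered}
\end{equation}
We call $G$ \emph{globally defined on $\Sph^2$} if adding one pole at each end of the cylinder gives a smooth Riemannian sphere of revolution. An observable is globally defined if it then extends smoothly to $T^*\Sph^2$.

\begin{theorem}\label{T1}
The metric \eqref{G} is globally defined on $\Sph^2$ iff $v_1+v_2>0$. In that case $H,L,S_1,S_2$ are globally defined as well, and both $(H,L,S_1)$ and $(H,L,S_2)$ are superintegrable systems.
\end{theorem}

\begin{theorem}\label{T2}
Suppose that a smooth Riemannian metric on $\Sph^2$ has a linear integral $L$ and a cubic integral $S$, with $H,L,S$ functionally independent. Then it has constant curvature or is isometric to a metric \eqref{G} with $v_1+v_2>0$.
\end{theorem}

The two families of \cite[Theorems 1 and 2]{vds} are special normalizations of \eqref{G}.

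\begin{corollary}\label{C}
Define $G,H,S_1,S_2$ by \eqref{G} and \eqref{S} from either of the following data.
\begin{itemize}
\item[(i)] On $v\in(a,1)$,
\[
D=(v-a)(1-v^2),\qquad P=(v^2-2av+1)^2,\qquad -\rho=1+4\,\frac{(v-a)D}{P}.
\]
\item[(ii)] On $x\in(-1,1)$, with $x$ in place of $v$ and $\lambda_\pm=l\pm\sqrt{l^2-1}$,
\begin{gather*}
D=(x+m)(1-x^2),\qquad P=\prod_\pm\big(\lambda_\pm(1-x^2)+2(m+x)\big),\\
\rho=Q/P,\qquad Q=3x^4+4mx^3-6x^2-12mx-4m^2-1.
\end{gather*}
\end{itemize}
The metric is globally defined on $\Sph^2$ iff $-1<a<1$ in case (i), and iff $m>1$ and $l>-m$ in case (ii). The Hamiltonian and the integrals $S_1,S_2$ are then globally defined.
\end{corollary}

In \cite{vds} the condition in (ii) is printed as $m>1$, $l>-1$. That condition is sufficient, as the Corollary shows, but it is not necessary; a counterexample is given in Subsection~\ref{comparison}. The larger range agrees with \cite{va2,dmps}. What we contribute is the proof.

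In Section~\ref{local} we factorize $S_1+iS_2$. In Section~\ref{global} we prove Theorem~\ref{T1} and the Corollary. In Section~\ref{class} we prove Theorem~\ref{T2} and compare with earlier work. Section~\ref{concl} records what the argument gives in higher degree.

\section{The local structure}\label{local}

\subsection{Integrals with linear factors}

If $s$ is arc length along the meridians and $\Pi=P_s$, a metric of revolution and its geodesic equations are
\begin{equation}\label{flow}
G=ds^2+\frac{d\phi^2}{w(s)},\qquad \dot s=\Pi,\qquad \dot\Pi=-\half\,w_s L^2,\qquad \dot\phi=wL,\qquad \dot L=0.
\end{equation}

\begin{lemma}\label{factor}
Let $q_j(s)$ be finitely many smooth complex functions such that each $w-q_j^2$ is constant and $h=\sum q_j$ satisfies $h_s=kw$, with $k$ an integer. Then
\[
F=e^{-ik\phi}\prod_j(\Pi+iq_jL)
\]
is an integral.
\end{lemma}

\begin{pf}
If $w-q^2$ is constant then $\half w_s=qq_s$, so the time derivative of $\Pi+iqL$ is
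\[
-qq_sL^2+iq_s\Pi L=iq_sL\,(\Pi+iqL).
\]
Hence $\dot F=iL\,(h_s-kw)F=0$.
\end{pf}

\subsection{The cubic integrals}

Returning to \eqref{DPQ}, define on $(v_1,v_2)$, for $j=0,1,2$,
\[
w=\frac P{4D}=f'^2+2v,\qquad h=f',\qquad q_j=f'-\frac f{v-v_j},\qquad c_j=v_0+v_1+v_2-v_j .
\]

\begin{proposition}\label{split}
We have $q_j^2=w-c_j$ and $q_0+q_1+q_2=h$, and
\begin{equation}\label{product}
S_1+iS_2=e^{-i\phi}\,(\Pi+iq_0L)(\Pi+iq_1L)(\Pi+iq_2L).
\end{equation}
\end{proposition}

\begin{pf}
First,
\[
q_j^2-f'^2=\frac D{(v-v_j)^2}-\frac{D'}{v-v_j}=-\Big(\frac D{v-v_j}\Big)'=2v-c_j .
\]
Next put $u=t-f'$. Taylor's formula for the cubic $D=f^2$ gives
\begin{align*}
\prod_j(t-q_j)=u^3\,\frac{D(v+f/u)}{D(v)}&=u^3+2f'u^2+(f'^2+ff'')\,u-f\\
&=t^3-f't^2+ff''t-f(1+f'f'').
\end{align*}
So the elementary symmetric functions of the $q_j$ are $f'$, $ff''$ and $f(1+f'f'')$. Therefore the product of the three linear factors in \eqref{product} is ${\cal A}+i{\cal B}$.
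\end{pf}

\subsection{Transformation of the metric}

\begin{proposition}\label{normal}
The function $q=q_0$ maps $(v_1,v_2)$ diffeomorphically onto $\R$. With $b_j=v_j-v_0$ we have
\begin{equation}\label{nf}
w=q^2+c_0,\qquad h=q+\sqrt{q^2+b_2}-\sqrt{q^2+b_1}.
\end{equation}
Wherever $P>0$, the metric is $G=dh^2/w^2+d\phi^2/w$ and $S_1,S_2$ are integrals.
\end{proposition}

\begin{pf}
By Proposition~\ref{split}, $q_j^2=q^2+b_j$, so $q_1$ and $q_2$ never vanish. The polynomial $2fq_j=D'-2D/(v-v_j)$ takes the value $-D'(v_j)$ at $v_j$, and the value $D'(v_i)$ at each other root $v_i$. Since $D'(v_1)>0>D'(v_2)$, it follows that $q_1<0<q_2$, which gives \eqref{nf}, and that $q$ goes from $+\infty$ to $-\infty$.

From $Q(v_1)=-D'(v_1)^2$ and $Q'=-12D$ we get $Q<0$ on $(v_1,v_2)$. As $Q=4f^3f''$, the derivative $h'=f''$ never vanishes. Since $h$ is a smooth function of $q$, neither does $q'$.

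Finally $P=4f^2w$ gives $\rho\,dv/f=f''dv/w=dh/w$. Taking this form as $ds$, we are in the setting \eqref{flow} with $h_s=w$, and Lemma~\ref{factor} applies to \eqref{product}.
\end{pf}

Note that every triple $(c_0,b_1,b_2)$ with $0<b_1<b_2$ comes from a unique triple $v_0<v_1<v_2$, and that $c_0=v_1+v_2$.

\section{The global structure}\label{global}

\subsection{Extension to the poles}

Once the metric extends, the integrals extend automatically.

\begin{lemma}\label{extend}
Let $M$ be a closed surface with a smooth Riemannian metric, and let $Z\subset M$ be finite. A smooth integral $S$ on $T^*(M\setminus Z)$, homogeneous polynomial of degree $n$ in the momenta, extends to a smooth polynomial integral on $T^*M$.
\end{lemma}

\begin{pf}
Let $\Phi_\tau$ be the geodesic flow and $\xi\ne0$ a covector over a point of $Z$. Choose $\tau>0$ such that $\Phi_\tau(\xi)$ does not lie over $Z$. Then $S\circ\Phi_\tau$ is smooth near $\xi$, and it equals $S$ at each covector whose geodesic misses $Z$. Such covectors are dense, because the others form the image of the three-dimensional manifold $\R\times T^*M|_Z$ under the flow. By continuity, $S\circ\Phi_\tau$ is a smooth extension of $S$ near $\xi$.

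In a chart, the coefficients of $S$ are fixed linear combinations of its values on $n+1$ pairwise independent constant covectors. They therefore extend smoothly across $Z$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T1}]
If $c_0\le0$, then $w=q^2+c_0$ vanishes somewhere, and $G$ is not defined on the whole cylinder. Shrinking the interval to a component of $\{P>0\}$ does not help: $w$ tends to $0$ at one of its ends, whereas $w\to\infty$ at a pole.

Let $c_0>0$. Put $q=-\sqrt{c_0}\cot\theta$ with $\theta\in(0,\pi)$, and $z=\cos\theta$, $\mu_j=b_j/c_0$. Then $w=c_0/\sin^2\theta$, and Proposition~\ref{normal} gives
\begin{equation}\label{zoll}
c_0\,G=A^2d\theta^2+\sin^2\theta\,d\phi^2=\big(d\theta^2+\sin^2\theta\,d\phi^2\big)+\frac{A^2-1}{1-z^2}\,dz^2,
\end{equation}
where
\begin{equation}\label{A}
A=\frac{dh}{dq}=1+\frac z{\sqrt{z^2+\mu_1(1-z^2)}}-\frac z{\sqrt{z^2+\mu_2(1-z^2)}}.
\end{equation}
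The function $A$ is analytic on $[-1,1]$ and $A(\pm1)=1$, so $(A^2-1)/(1-z^2)$ is analytic there too. Hence \eqref{zoll} is an analytic tensor on the unit sphere, with $z$ as height function. At the poles $dz=0$ and it equals the round metric. Elsewhere $A>0$, since the two fractions in \eqref{A} have the same sign and modulus less than $1$.

Thus $G$, $H$ and $L$ are globally defined, and by Lemma~\ref{extend} so are $S_1$ and $S_2$. Lastly, $H$ and $L$ do not depend on $\phi$, while $\pt_\phi S_1=S_2$ and $\pt_\phi S_2=-S_1$. So $dH\wedge dL\wedge dS_j\neq0$ on the dense set where $\Pi S_1S_2\ne0$.
\end{pf}

\subsection{The two explicit families}

\begin{pf}[Proof of Corollary \ref{C}]
(i) For $-1<a<1$ take $(v_0,v_1,v_2)=(-1,a,1)$, so that $v_1+v_2>0$. Since $c_1=0$, the polynomials \eqref{DPQ} satisfy
\[
P=(2fq_1)^2=(v^2-2av+1)^2,\qquad P+Q=2D(D''+4v)=-4(v-a)D.
\]
These are the data of (i), and Theorem~\ref{T1} applies. Conversely, a non-empty interval $(a,1)$ on which $D>0$ requires $-1\le a<1$. For $a=-1$ the function $4D/P=4(1-v)/(1+v)^2$ does not tend to $0$ as $v\to-1$, so this end is not a pole.

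(ii) For $m>1$ put $v=x+(l+m)/2$. The roots $v_0<v_1<v_2$ correspond to $x=-m,-1,1$, so $v_1+v_2=l+m$. Expanding \eqref{DPQ} gives the stated $Q$ and
\[
P=(1-x^2)^2+4lD+4(x+m)^2,
\]
which is the stated product because $\lambda_++\lambda_-=2l$ and $\lambda_+\lambda_-=1$. By Theorem~\ref{T1} the system is globally defined iff $l+m>0$. For $m<1$ the function $D$ is negative near $x=-1$. For $m=1$,
\[
\frac{4D}P=\frac{4(1-x)}{(1-x)^2+4l(1-x)+4}
\]
does not tend to $0$ as $x\to-1$.
\end{pf}

\section{The classification}\label{class}

\subsection{The roots of an integral}

A non-zero linear integral on $\Sph^2$ is a Killing field. The closure of its flow is a torus which fixes a zero of the field and acts faithfully on the tangent plane there, so it is a circle. The metric is thus a metric of revolution (see \cite[Chapter 4]{be}). After rescaling $L$, it has the form \eqref{flow} away from two poles, with $s\in(0,\ell)$, $\phi\in\R/2\pi\mathbb Z$ and
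\begin{equation}\label{poles}
w\sim s^{-2}\quad(s\to0),\qquad w\sim(\ell-s)^{-2}\quad(s\to\ell).
\end{equation}
We now reverse Lemma~\ref{factor}. The degree plays no role in the argument, so we leave it arbitrary. Square roots are principal values.

\begin{proposition}\label{roots}
Suppose that such a metric has a homogeneous polynomial integral $S$ of degree $n$, with $H,L,S$ functionally independent, and let $c_0=\min w$. Then there are a coordinate $q\in\R$ on the meridian, an integer $k\ge1$, and integers $N_c$ indexed by $c\in\C\setminus[c_0,\infty)$ and almost all zero, such that
\begin{gather}
G=\frac{dh^2}{k^2w^2}+\frac{d\phi^2}w,\qquad w=q^2+c_0,\qquad h=kq+\sum_cN_c\sqrt{w-c},\label{gen}\\
N_{\bar c}=N_c,\qquad \sum_cN_c=0,\qquad k+\sum_c|N_c|\le n.\label{count}
\end{gather}
\end{proposition}

\begin{pf}
\emph{1. A real polynomial.} Each Fourier mode of $S$ in $\phi$ is an integral. If $S$ did not depend on $\phi$, then $H,L,S$ would be in involution, hence dependent. As $S$ is real, it therefore has a non-zero mode $e^{-ik\phi}F(s,\Pi,L)$ with $k\ge1$. By \eqref{flow}, the polynomial $p(s,t)=F(s,-it,1)$ in $t$ satisfies
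\begin{equation}\label{X}
Xp=-kw\,p,\qquad X=t\,\pt_s+\half\,w_s\,\pt_t .
\end{equation}
Let $d\le n$ be its degree. The coefficient of $t^{d+1}$ in \eqref{X} shows that the leading coefficient of $p$ is constant. Dividing by it and taking the real part, we may assume that $p$ is monic and real. If $h(s)$ is the sum of its roots, the coefficient of $t^d$ gives
\begin{equation}\label{hs}
h_s=kw>0 .
\end{equation}

\emph{2. Its roots.} The polynomial $p(s,-t)$ satisfies \eqref{X} with $-k$ in place of $k$, so $X$ annihilates $p(s,t)\,p(s,-t)$. This product is even in $t$, hence a monic polynomial $R$ in $w-t^2$ with coefficients depending on $s$. Since $X(w-t^2)=0$, these coefficients are constant. So every root $t$ of $p(s,\cdot)$ satisfies $t^2=w(s)-c$, where $c$ is one of the finitely many zeros of $R$.

Let $h_c(s)$ be the sum, with multiplicities, of the roots attached to $c$. Roots attached to different values of $c$ never meet. Thus $h_c$ is locally the integral of $t\,p_t/(2\pi i\,p)$ over a fixed contour, and it is smooth. We have
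\begin{equation}\label{hc}
h=\sum_ch_c,\qquad \overline{h_c}=h_{\bar c},\qquad h_c^2=N^2\,(w-c),
\end{equation}
where the integer $N=N(c,s)$ counts the roots attached to $c$ with signs. By continuity, $N^2$ is constant on any interval where $w\ne c$.

\emph{3. The equator.} Let $s_0$ be a critical point of $w$. By \eqref{hc}, the derivative of $h_c$ vanishes at $s_0$ whenever $c\ne w(s_0)$. By \eqref{hs}, the value $c=w(s_0)$ is therefore a zero of $R$, and the real function $h_c$ has a simple zero at $s_0$, with positive slope. Then \eqref{hc} gives $w>c$ on both sides of $s_0$. So every critical point of $w$ is a strict local minimum. In view of \eqref{poles} there is exactly one, say $s_0$, and $w(s_0)=c_0$.

We can now identify each $h_c$.
\begin{itemize}
\item For $c=c_0$, differentiating \eqref{hc} twice at $s_0$ shows that $|N|$ has the same value $N_0>0$ on both sides of $s_0$. The smooth function $q=h_{c_0}/N_0$ satisfies $q^2=w-c_0$. Its derivative is positive at $s_0$ and non-zero elsewhere, so $q$ is an increasing diffeomorphism of $(0,\ell)$ onto $\R$.
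\item For real $c>c_0$, the function $w-c$ has two simple zeros, at which $h_c^2$ vanishes at least to second order. Hence $N=0$ on both sides of each of them, and $h_c\equiv0$.
\item For any other $c$, the function $w-c$ avoids $(-\infty,0]$. Hence $h_c=N_c\sqrt{w-c}$ with a constant integer $N_c$, and $N_{\bar c}=N_c$.
\end{itemize}
Thus $h=N_0\,q+\sum N_c\sqrt{w-c}$, and counting roots gives $N_0+\sum|N_c|\le d\le n$.

\emph{4. The poles.} By \eqref{poles} and \eqref{hs}, $h/q$ tends to $k$ at both poles. By the formula just obtained, it tends to $N_0\pm\sum N_c$ as $q\to\pm\infty$. So $N_0=k$ and $\sum N_c=0$. Finally $ds=dh/(kw)$ by \eqref{hs}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T2}]
Take $n=3$ in Proposition~\ref{roots}. If all the $N_c$ vanish, then $h=kq$, and the substitution $q=-\sqrt{c_0}\cot\theta$ shows that the metric is round.

Otherwise \eqref{count} forces $k=1$ and leaves exactly two non-zero terms, $N_\alpha=1$ and $N_\beta=-1$. Since $N_{\bar c}=N_c$, the distinct numbers $\alpha$ and $\beta$ are real, hence smaller than $c_0$. So \eqref{gen} is \eqref{nf}, with $b_2=c_0-\alpha>0$ and $b_1=c_0-\beta>0$. Changing the signs of $q$ and $h$ exchanges $b_1$ and $b_2$, so we may assume $b_1<b_2$. By Proposition~\ref{normal} the metric is \eqref{G}, with $v_1+v_2=c_0>0$.
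\end{pf}

This single argument replaces, for the sphere, the separate study of the trigonometric, hyperbolic and affine cases in \cite{vds}.

\subsection{Comparison with earlier results}\label{comparison}

\emph{The range of parameters.} The proof of \cite[Theorem 2]{vds} asserts that $P$ has two roots in $[-1,1]$ whenever $l<-1$. However, the relation $w=q_0^2+c_0$ reads
\[
P=(x^2+2mx+1)^2+4(l+m)\,D,
\]
so $P>0$ on $[-1,1]$ as soon as $m>1$ and $l>-m$. For instance, $(l,m)=(-2,3)$ gives a globally defined system. In the notation \eqref{DPQ}, the condition $v_0+v_2>0$ of \cite{vds} must be replaced by $v_1+v_2>0$.

The additional metrics are not copies of the others. Since $A\not\equiv1$, the metric \eqref{zoll} is not round. Its Killing field is therefore unique up to a factor, and it determines $A$ up to $z\to-z$. For $z>0$ we have
\[
A-1=(1+\mu_1\tan^2\theta)^{-1/2}-(1+\mu_2\tan^2\theta)^{-1/2},
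\]
and the first two terms of the expansion in $\tan^2\theta$ determine $\mu_1<\mu_2$. In family (ii),
\[
\mu_1=\frac{m-1}{l+m},\qquad \mu_2=\frac{m+1}{l+m},
\]
and these take each value $0<\mu_1<\mu_2$ exactly once. The range $l>-1$ corresponds to $\mu_1<1$. Family (i) corresponds to $\mu_1=1$, that is to $l=-1$, as noticed in \cite{va1}. The metrics with $\mu_1>1$ are absent from the list in \cite{vds}.

The full range appears among the examples of \cite{va2}. It is also the range of the classification in \cite[Theorem 1]{dmps}, whose parameters are related to ours by $\mu_1+\mu_2=3+2\sigma_1$ and $\mu_1\mu_2=3+4\sigma_1+4\sigma_2$. We claim no priority for it.

\medskip
\emph{The sources of the proof.} The reduction to an eigenfunction of $\{L,\cdot\}$, and the function $h$, come from \cite{ms}. The expression \eqref{A} is due to Valent \cite{va1}. His generating functions in \cite{va2} contain products of square roots closely related to \eqref{product}, and are used there to construct examples. That the product of the two conjugate integrals is a polynomial in $H$ and $L$, which opens Step 2, appears in \cite{vds}, in Novichkov's study of the quartic case \cite{no}, and as the starting point of \cite[Proposition 1]{dmps}. Novichkov also brings his equations to an algebraic form. Lemma~\ref{factor} is an instance of Darboux's classical method of building integrals from invariant factors, and Lemma~\ref{extend} uses the familiar device of transporting an integral along geodesics.

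The simplification comes from working with the roots of the integral instead of its coefficients. Existence reduces to Lemma~\ref{factor}, and the classification to counting the roots with signs.

\section{Conclusion}\label{concl}

We have proved the two theorems of \cite{vds}, with the sharp range of parameters, together with the completeness of the resulting list.

The same proof covers every degree, because Proposition~\ref{roots} has a converse. Take $c_0>0$ and data as in \eqref{gen} and \eqref{count}, with $dh/dq>0$. The substitution $q=-\sqrt{c_0}\cot\theta$ gives \eqref{zoll} with
\[
A=1-\frac1k\sum_c\frac{N_c\,z}{\sqrt{z^2+(1-c/c_0)(1-z^2)}}\,.
\]
This function is positive and analytic on $[-1,1]$ and equals $1$ at both ends, so the metric is globally defined on $\Sph^2$. Apply Lemma~\ref{factor} with $k$ copies of $q$ and, for each $c$, with $|N_c|$ copies of $\operatorname{sign}(N_c)\sqrt{w-c}$. By Lemma~\ref{extend} we obtain a global integral of degree $k+\sum|N_c|$, whose real part depends on $\phi$ and is thus independent of $H$ and $L$.

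Hence \eqref{gen} and \eqref{count}, with $dh/dq>0$, describe exactly the smooth metrics of revolution on $\Sph^2$ having an additional polynomial integral of degree at most $n$. For smooth metrics, this answers the question raised in \cite[Problem 49]{bkm}.

\end{document}
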